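\documentclass[12pt]{article}
\usepackage[left=1in,top=1in,right=1in,bottom=1in,nohead]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{innerrestated}{Theorem}
\newenvironment{restated}[1]
  {\renewcommand\theinnerrestated{#1}\innerrestated}
  {\endinnerrestated}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]

\def\Sp{\mathcal S}
\def\C{\mathcal C}
\def\Rx{\mathcal R}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\kmin{\underline{\kappa}}
\def\ksum{\overline{\kappa}}

\title{Positive recurrence of binary reaction networks:\\ a short proof without tiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anderson and Kim proved that two classes of binary reaction networks have stable Markov models for all rate constants. The first class consists of a weakly reversible linkage class together with all in-flows and out-flows, and the second consists of double-full networks satisfying a path condition. We derive both theorems, in full, from one elementary estimate. The inequality $\ln u\le u$, applied with a weight attached to each complex, bounds the drift of $\ln x!$ by a quadratic polynomial. Suitable weights are read off from distances in the reaction graph. The estimate holds at every state, so the proof needs no tiers, no subsequences and no separate analysis of the boundary.
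\end{abstract}

\section{Introduction}

A reaction network can be modeled by differential equations for concentrations or, when molecules are scarce, by a continuous-time Markov chain for their counts. This paper is about the Markov model and the question of when the reaction graph alone forces it to be stable. Here stability means that the process reaches a closed, irreducible component of the state space in finite expected time, and that all such components are positive recurrent. Anderson and Kim \cite{AK18} gave two sufficient conditions for binary networks, both independent of the rate constants. Our purpose is to give a short proof of their two theorems.

Results of this kind go back, for the deterministic model, to Horn, Jackson and Feinberg \cite{F72,HJ72}, and for the stochastic model to the product-form distributions of Anderson, Craciun and Kurtz \cite{ACK10}. The proof in \cite{AK18} adapts the method of \emph{tiers} \cite{A11a,A11b}. One supposes that the drift of an entropy function fails to be negative along a divergent sequence of states, passes to a subsequence, and ranks the complexes in two ways, by deterministic and by stochastic intensity. The two rankings can differ near the boundary, and a series of lemmas is needed to relate them to each other, to the drift, and to the graph.

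Later work strengthened these theorems. The first was extended to strongly endotactic networks in \cite{ACKN20}, its flow assumptions were relaxed in \cite{ACK20}, and exponential ergodicity was obtained for both classes in \cite{AK23}. All three papers use tiers. Very recently, the conjecture of \cite{AK18} that every weakly reversible network is positive recurrent was proved by Cappelletti and Cuniberti \cite{CC26} and by Peng, Deng, Zou and Li \cite{PDZL26}; see \cite{AACLM26} for two species. The general result contains the first theorem, but its proofs are long multiscale constructions. It does not contain the second theorem, whose networks need not be weakly reversible.

Our argument bounds the drift directly. A reaction $y\to y'$ contributes to the drift of $\ln x!$ a term $a\ln(b/a)$, where $a$ is the intensity of $y$ before the jump and $b$ is that of $y'$ after it. For every real $s$,
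\begin{equation}\label{eq:young}
a\ln(b/a)=a\ln(e^sb/a)-sa\le e^sb-sa \qquad (a,b>0).
\end{equation}
Thus we can make the coefficient of the source as negative as we like, at the price of a large coefficient for the product. A reaction out of the product pays that price in the same way, and so on along a directed path. If the path ends at a complex with at most one molecule, the final price is only linear in $x$. Section \ref{sec:drift} carries this out, and each of the two theorems then follows in a few lines.

Several ingredients are borrowed. The function $\ln x!$ is the negative logarithm of a product-form Poisson weight \cite{ACK10} and is the discrete counterpart of the Horn--Jackson function \cite{ACGW15,HJ72}; we claim no novelty for it or for the formula for its increments. Inequality \eqref{eq:young} is a weak form of the Fenchel--Young inequality. The idea of finding dissipation along a directed path is from \cite{A11a,AK18}, and the treatment of the mass-conserving case in Section \ref{sec:single} is from \cite{AK18}. Closest in spirit is the work of Boros and Hofbauer \cite{BH20}, who proved permanence of deterministic single linkage class systems by estimating the entropy without tiers. What we add is the use of \eqref{eq:young} with weights determined by the graph, and the resulting bound in Theorem \ref{thm:drift}.

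The paper is organized as follows. Section \ref{sec:model} describes the model and states the two theorems. Section \ref{sec:prelim} recalls the Foster--Lyapunov criterion. Section \ref{sec:drift} proves the drift bound. Section \ref{sec:proofs} deduces the two theorems, and shows that \eqref{eq:young} also gives a brief proof of the general tier criterion of \cite{AK18}. Section \ref{sec:discussion} closes with some remarks.

\section{The model and the main results}\label{sec:model}

\subsection{Reaction networks}

For $x\in\Z^d_{\ge0}$ we write $|x|=\sum_i x_i$ and $x!=\prod_i x_i!$. Inequalities between vectors are coordinatewise.

\begin{defn}
A \textbf{reaction network} $(\Sp,\C,\Rx)$ consists of \textbf{species} $\Sp=\{S_1,\dots,S_d\}$, a finite set of \textbf{complexes} $\C\subset\Z^d_{\ge0}$, and a nonempty set $\Rx$ of \textbf{reactions} $y\to y'$ between distinct complexes. We identify $y$ with $\sum_i y_iS_i$, and assume that each complex occurs in some reaction. The \textbf{reaction graph} has vertex set $\C$ and edge set $\Rx$. Its connected components are the \textbf{linkage classes}, and the network is \textbf{weakly reversible} if each of them is strongly connected.
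\end{defn}

\begin{defn}
A complex $y$ is \textbf{zero} (written $\emptyset$), \textbf{unary} or \textbf{binary} according as $|y|=0$, $1$ or $2$. The network is \textbf{binary} if $|y|\le2$ for every $y\in\C$, and \textbf{double-full} if $\C$ contains $2S_1,\dots,2S_d$. The \textbf{in-flow} of $S_i$ is the reaction $\emptyset\to S_i$, and its \textbf{out-flow} is $S_i\to\emptyset$.
\end{defn}

\subsection{Stochastic dynamics}

Give each reaction a rate constant $\kappa_{y\to y'}>0$. Under mass-action kinetics, the process $X$ on $\Z^d_{\ge0}$ jumps from $x$ to $x-y+y'$ at rate $\kappa_{y\to y'}\lambda_y(x)$, where
\[
\lambda_y(x)=\frac{x!}{(x-y)!}\quad\text{if }x\ge y,\qquad \lambda_y(x)=0\quad\text{otherwise}.
\]
Each $\lambda_y$ is nondecreasing in $x$. The generator of $X$ is
\[
\A f(x)=\sum_{y\to y'\in\Rx:\ y\le x}\kappa_{y\to y'}\lambda_y(x)\bigl(f(x-y+y')-f(x)\bigr).
\]
A \emph{closed, irreducible component} is a communicating class that $X$ cannot leave. As usual, absorbing states count as positive recurrent.

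\begin{defn}
The process $X$ is \textbf{stable} if it is non-explosive, all states in closed, irreducible components are positive recurrent, and from every initial state the time to reach the union of these components has finite mean.
\end{defn}

\subsection{The main results}

The following are the two main theorems of \cite{AK18}.

\begin{thm}\label{thm:single}
Take a binary, weakly reversible network $(\Sp,\C,\Rx)$ with one linkage class, and add the in-flow and the out-flow of every species. For all rate constants, every state of the mass-action process of the enlarged network is positive recurrent.
\end{thm}

\begin{thm}\label{thm:double}
Take a binary, double-full network in which each complex $2S_i$ has a directed path to a unary complex or to $\emptyset$. For all rate constants, its mass-action process is stable.
\end{thm}

\section{Preliminaries: Lyapunov functions}\label{sec:prelim}

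We use the standard Foster--Lyapunov criterion; see \cite{MT93}. Since our state space may be reducible, we include a proof of the exact form we need.

\begin{thm}\label{thm:foster}
Suppose that $W:\Z^d_{\ge0}\to[0,\infty)$ tends to infinity as $|x|\to\infty$, and that $\A W\le-1$ outside a finite set $K$. Then $X$ is stable.
\end{thm}

\begin{proof}
Choose $\beta\ge0$ with $\A W\le-1+\beta\mathbf 1_K$, and let $\sigma_n$ be the first time that $|X|\ge n$. The process stopped at $\sigma_n$ has finitely many states. For a stopping time $\tau$ and $\rho=t\wedge\tau\wedge\sigma_n$, Dynkin's formula therefore gives
\[
\E_xW(X(\rho))+\E_x\rho\le W(x)+\beta\,\E_x\int_0^\rho\mathbf 1_K(X(u))\,du.
\]
With $\tau=\infty$ we get $P_x(\sigma_n\le t)\inf_{|z|\ge n}W(z)\le W(x)+\beta t$, so $X$ is non-explosive. Letting $n,t\to\infty$ shows that $\E_x\tau<\infty$ whenever each $z\in K$ is occupied for a finite expected time before $\tau$.

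Let $\tau$ be the hitting time of either (a) the union of the closed, irreducible components, or (b) a state $w$ that lies in the same closed, irreducible component as $x$. A state $z$ that can be occupied before $\tau$ is not absorbing, and after each visit there is a fixed positive probability of no further visit before $\tau$. In case (a) this is because the class of $z$ is not closed, and in case (b) because $w$ is accessible from $z$. So the expected time in $z$ before $\tau$ is finite, and $\E_x\tau<\infty$ in both cases. Case (b) gives positive recurrence, because the first jump from $w$ leads to one of finitely many states of its component.
\end{proof}

Throughout, our Lyapunov function is
\[
V(x)=\ln x!=\sum_{i=1}^d\ln x_i!,
\]
which is nonnegative and tends to infinity with $|x|$.

\section{A drift bound from weights on the complexes}\label{sec:drift}

Write $\A V=\sum_{y\to y'\in\Rx}\kappa_{y\to y'}\Delta_{y\to y'}$, where $\Delta_{y\to y'}(x)=\lambda_y(x)\bigl(V(x-y+y')-V(x)\bigr)$ if $x\ge y$ and $\Delta_{y\to y'}(x)=0$ otherwise. We first bound a single term.

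\begin{lem}\label{lem:one}
For every reaction $y\to y'$, every $x\in\Z^d_{\ge0}$ and every $s\in\R$,
\[
\Delta_{y\to y'}(x)\le e^s\lambda_{y'}(x+y')-s\lambda_y(x).
\]
\end{lem}

\begin{proof}
If $x\not\ge y$, then $\Delta_{y\to y'}(x)=\lambda_y(x)=0$ and the claim is clear. Otherwise put
\[
a=\frac{x!}{(x-y)!}=\lambda_y(x),\qquad b=\frac{(x-y+y')!}{(x-y)!}=\lambda_{y'}(x-y+y')\le\lambda_{y'}(x+y').
\]
Then $\Delta_{y\to y'}(x)=a\ln(b/a)$, and \eqref{eq:young} applies.
\end{proof}

Let $\ksum$ be the sum of the rate constants and $\kmin$ their minimum. Let $\B$ be the set of binary complexes of the network, and let $\D\subseteq\B$ consist of those that have a directed path to a unary complex or to $\emptyset$.

\begin{thm}\label{thm:drift}
For a binary network and any $L\ge0$, there is a constant $C$ such that
\[
\A V(x)\le-L\sum_{y\in\D}\lambda_y(x)+\ksum\sum_{y\in\B\setminus\D}\lambda_y(x)+C(|x|+1)\qquad\text{for all }x\in\Z^d_{\ge0}.
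\]
\end{thm}

\begin{proof}
For $y'=\emptyset$, $S_i$, $S_i+S_j$ ($i\ne j$) and $2S_i$, the difference $\lambda_{y'}(x+y')-\lambda_{y'}(x)$ equals $0$, $1$, $x_i+x_j+1$ and $4x_i+2$, respectively. In each case it is at most $4(|x|+1)$.

Give each complex a weight $s(y)\ge0$, and apply Lemma \ref{lem:one} to each reaction with $s$ equal to the weight of its product. Summing over the reactions gives
\begin{equation}\label{eq:linear}
\A V(x)\le\sum_{y\in\C}c(y)\lambda_y(x)+4\ksum e^{\max s}(|x|+1),
\end{equation}
where
\begin{equation}\label{eq:coeff}
c(y)=e^{s(y)}\sum_{y'':\,y''\to y}\kappa_{y''\to y}-\sum_{y':\,y\to y'}\kappa_{y\to y'}\,s(y').
\end{equation}

To choose the weights, let $h(y)$ be the length of a shortest directed path from $y$ to a unary or zero complex, with $h(y)=\infty$ if there is none. Let $m$ be the number of complexes, which bounds the finite values of $h$. Put $s(y)=s_{h(y)}$, where
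\[
s_\infty=s_m=0,\qquad s_{k-1}=(\ksum e^{s_k}+L)/\kmin\quad\text{for }k=m,\dots,1.
\]
If $y\in\D$, then $k=h(y)$ lies in $\{1,\dots,m\}$ and some reaction $y\to y'$ has $h(y')=k-1$. Hence $c(y)\le\ksum e^{s_k}-\kmin s_{k-1}=-L$. If $y\in\B\setminus\D$, then $s(y)=0$ and $c(y)\le\ksum$. The remaining complexes have $\lambda_y(x)\le|x|+1$, so their terms in \eqref{eq:linear} can be absorbed into $C(|x|+1)$.
\end{proof}

\begin{example}\label{ex:weights}
Give unit rate constants to the network
\[
A\to2A\to A+B\to B\to2B,\qquad 2B\to A+B,
\]
which is double-full but not weakly reversible. No function $w_Ax_A+w_Bx_B$ with positive coefficients satisfies Theorem \ref{thm:foster}: its drift is positive at $(n,0)$ if $w_B\ge w_A$, and at $(0,n)$ if $w_A\ge w_B$, for all $n\ge1$. On the other hand, take $s(2A)=s(2B)=0$, $s(A+B)=2$ and $s(A)=s(B)=16$. Then \eqref{eq:coeff} gives $c(2A)=c(2B)=-1$ and $c(A+B)=2e^2-16<-1$, so
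\[
\A V(x)\le-x_A^2-x_Ax_B-x_B^2+C(|x|+1)
\]
for some constant $C$. \hfill$\triangle$
\end{example}

\section{Proofs of the network conditions}\label{sec:proofs}

\subsection{One linkage class with in-flows and out-flows}\label{sec:single}

\begin{restated}{\ref{thm:single}}
Take a binary, weakly reversible network $(\Sp,\C,\Rx)$ with one linkage class, and add the in-flow and the out-flow of every species. For all rate constants, every state of the mass-action process of the enlarged network is positive recurrent.
\end{restated}

\begin{proof}
The flows make $\Z^d_{\ge0}$ irreducible, so it suffices to verify the hypothesis of Theorem \ref{thm:foster}. Let $\A$ be the generator of the enlarged network. If every complex of $\C$ is binary, then only the flows change $W(x)=|x|$, and
\[
\A W(x)=\sum_{i=1}^d\bigl(\kappa_{\emptyset\to S_i}-\kappa_{S_i\to\emptyset}\,x_i\bigr)\to-\infty\qquad\text{as }|x|\to\infty.
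\]

Otherwise, by strong connectivity, every binary complex has a directed path to a unary or zero complex. Stopped at the first such complex, this path uses no out-flow. The enlarged network with all out-flows deleted therefore has $\D=\B$. By Theorem \ref{thm:drift} with $L=0$, its reactions contribute at most $C(|x|+1)$ to $\A V(x)$. The out-flow of $S_i$ lowers $V$ by exactly $\ln x_i$. Hence, with $0\ln0=0$,
\begin{equation}\label{eq:single}
\A V(x)\le C+\sum_{i=1}^d\bigl(Cx_i-\kappa_{S_i\to\emptyset}\,x_i\ln x_i\bigr).
\end{equation}
Each summand is bounded above and tends to $-\infty$ as $x_i\to\infty$, so $\A V(x)\to-\infty$ as $|x|\to\infty$.
\end{proof}

\subsection{Double-full networks}

\begin{restated}{\ref{thm:double}}
Take a binary, double-full network in which each complex $2S_i$ has a directed path to a unary complex or to $\emptyset$. For all rate constants, its mass-action process is stable.
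\end{restated}

\begin{proof}
Every $2S_i$ belongs to $\D$, so
\[
\sum_{y\in\D}\lambda_y(x)\ge\sum_{i=1}^dx_i(x_i-1)\ge\frac{|x|^2}{d}-|x|,\qquad
\sum_{y\in\B\setminus\D}\lambda_y(x)\le\sum_{i<j}x_ix_j\le|x|^2.
\]
Theorem \ref{thm:drift} with $L=d(\ksum+1)$ now gives
\begin{equation}\label{eq:double}
\A V(x)\le-|x|^2+(C+L)(|x|+1),
\end{equation}
and Theorem \ref{thm:foster} applies.
\end{proof}

\subsection{The general tier criterion}

The proofs of the main results are now complete. In \cite[Section 4]{AK18} they are deduced from a criterion that applies to networks of any molecularity. We have not needed that criterion, but it too follows quickly from Lemma \ref{lem:one}. Put
\[
m_y(x)=\prod_{i=1}^d\max\{x_i,1\}^{y_i},\qquad M(x)=\max_{y\in\C}m_y(x)\ge1.
\]

\begin{thm}\label{thm:tier}
Suppose that every sequence of states with $|x_n|\to\infty$ has a subsequence along which, for some reaction $y_0\to y_0'$ and some $\varepsilon>0$,
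\begin{equation}\label{eq:tier}
x_n\ge y_0,\qquad m_{y_0}(x_n)\ge\varepsilon M(x_n),\qquad m_{y_0'}(x_n)/M(x_n)\to0.
\end{equation}
Then the mass-action process is stable for all rate constants.
\end{thm}

The hypothesis in \cite{AK18} implies this one. Indeed, compactness of $[0,\infty]$ gives a subsequence along which each $\lambda_y$ vanishes always or never, and along which the coordinates, the ratios of the $m_y$, and the ratios of the nonvanishing $\lambda_y$ all have limits. This is a tier-sequence in the terminology of \cite{AK18}. Along it, the hypothesis there provides a reaction whose source is in the top tier of both rankings and whose product is outside the top tier for the $m_y$. Such a reaction satisfies \eqref{eq:tier}.

\begin{proof}
Let $\gamma=\max_{y\in\C}\prod_i(y_i+1)!$. For integers $j\ge0$ we have $x_i+j\le(j+1)\max\{x_i,1\}$, and also $x_i-j\ge x_i/(j+1)$ when $x_i>j$. Hence $\lambda_y(x+y)\le\gamma m_y(x)$ for all $x$, and $\lambda_y(x)\ge m_y(x)/\gamma$ for $x\ge y$.

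Suppose that $\A V(x_n)>-1$ along a sequence with $|x_n|\to\infty$, and pass to a subsequence satisfying \eqref{eq:tier}. Apply Lemma \ref{lem:one} with an arbitrary $s>0$ to $y_0\to y_0'$, and with $s=0$ to the other reactions. This gives
\[
-1\le\limsup_{n\to\infty}\frac{\A V(x_n)}{M(x_n)}\le\gamma\ksum-s\,\varepsilon\,\kappa_{y_0\to y_0'}/\gamma,
\]
which is false for large $s$. So $\A V\le-1$ outside a finite set, and Theorem \ref{thm:foster} applies.
\end{proof}

\section{Discussion}\label{sec:discussion}

Both network conditions come down to Theorem \ref{thm:drift}. A directed path to a unary or zero complex lets us give a binary complex an arbitrarily negative coefficient in the drift bound, at a linear cost. In Theorem \ref{thm:single} the out-flows absorb this cost, and in Theorem \ref{thm:double} the complexes $2S_i$ do. We end with two remarks.

First, the bounds are stronger than positive recurrence requires. Since $V(x)\le\sum_ix_i\ln x_i$, inequality \eqref{eq:single} gives $\A V\le-\alpha V+C'$ and inequality \eqref{eq:double} gives $\A V\le-V^{3/2}+C'$, for suitable $\alpha,C'>0$. These are drift inequalities of the two types from which exponential and uniform ergodicity are deduced in \cite{AK23}. All the constants are explicit, although the weights grow like a tower of exponentials and are not meant to give good numerical bounds.

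Second, the method has limits. We have not treated the variants in \cite[Section 5.3]{AK18}, where the path condition of Theorem \ref{thm:double} fails. Nor does Theorem \ref{thm:drift} reach general weakly reversible networks. For those, the drift of an entropy function can stay positive along the boundary \cite{ACK20}, and \cite{CC26,PDZL26} use much more elaborate Lyapunov functions.

\end{document}
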